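# Landau–Zener dynamics from Knizhnik–Zamolodchikov equations with non-parallel spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the altered Demkov–Osherov model, in which two levels cross a band of parallel levels. In frequency space it obeys a Knizhnik–Zamolodchikov equation for one quantum spin and several classical spins. Sedrakyan and Babujian solved this equation for parallel classical spins. We find every case in which it can be solved by quadratures and by Gauss or confluent hypergeometric functions of algebraic arguments. Apart from models that reduce to the Demkov–Osherov model, there are three families. In each, the two levels are degenerate, and the spins arise by a rational change of variable from a triangle, an isosceles trapezoid or an equiangular polygon. The families contain models with non-parallel spins and arbitrarily many levels. We obtain their transition probabilities in elementary functions.

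## 1 Introduction

Exact solutions of multi-level Landau–Zener problems are among the few nonperturbative results on driven quantum systems. The classic examples are the Demkov–Osherov (DO) and bow-tie models [1, 2]. Their solvability has been traced to commuting time-dependent Hamiltonians and to Knizhnik–Zamolodchikov (KZ) equations [3–5], and this link continues to produce new examples [6, 7].

Much less is known when two bands of parallel levels cross. Survival probabilities and the absence of counterintuitive transitions hold generally [8, 9]. Complete solutions exist for fermionic descendants of the DO model [10] and for two fully degenerate bands [11]. Volkov and Ostrovsky treated one degenerate band whose states have proportional couplings [9]. A systematic search among small integrable models, which set aside permanently degenerate levels, found no new two-band case [12].

Sedrakyan and Babujian [13] considered two sloped levels crossing an arbitrary band, and called this the altered Demkov–Osherov (ADO) model. They showed that its Fourier transform is an extended KZ equation with one classical spin for each level of the band. They solved it when these spins are parallel to each other and to the external field.

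Here we drop that condition. Our first result is a complete list of the ADO models whose KZ equation is solvable by quadratures and classical hypergeometric functions. Our second result is the set of transition probabilities for the new models on the list. They follow from a product of two-level rotations in which the Euclidean angles between the spins are replaced by the angles of a hyperbolic polygon.

Several of our tools are known. The Fourier duality and its effect on monodromy data go back to Refs. [14, 15], and Section 3.1 is a unitary version of that relation. Euclidean and hyperbolic polygons were related in Ref. [16], and a monodromy map with the same role appears in Ref. [17]. Changes of variable are a standard source of solvable two-level systems [18] and of algebraic Garnier solutions [19], where Riemann–Hurwitz counts like ours are used. The group-theoretic reduction in Appendix A.1 is of the type used in Ref. [20]. To our knowledge, the classification and the resulting multi-level families are new.

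Section 2 gives the list of solvable KZ equations and their solutions. Section 3 treats the Landau–Zener problem. The Appendix proves that the list is complete and supplies the asymptotic and angle calculations.

## 2 KZ equations for the altered Demkov–Osherov model

### 2.1 The model and its classical spins

We solve $i\partial_t\Psi=H\Psi$ with

$$
H=\begin{pmatrix} t+D& v_1&\cdots&v_m\\ v_1^\dagger&a_1&&\\ \vdots&&\ddots&\\ v_m^\dagger&&&a_m\end{pmatrix}.\tag{1}
$$

Here $D$ is a Hermitian $2\times2$ matrix, the $v_k\in\mathbb C^2$ are nonzero, and $a_1<\dots<a_m$. The substitution

$$
\Psi(t)=\frac1{\sqrt{2\pi i}}\int d\omega\,e^{i\omega^2/2-i\omega t}\,(F,f_1,\dots,f_m)^T
$$

gives

$$
iF'=DF+\sum_kv_kf_k,\qquad(\omega-a_k)f_k=v_k^\dagger F.\tag{2}
$$

Eliminating $f_k$, we recover the equation of Ref. [13],

$$
iF'=\Big(D+\sum_k\frac{A_k}{\omega-a_k}\Big)F,\qquad A_k=v_kv_k^\dagger=\frac{\lambda_k}2+\mathbf b_k\cdot\boldsymbol\sigma ,\tag{3}
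$$

where $\lambda_k=|v_k|^2=2|\mathbf b_k|$. Write $D=d_0+\mathbf d\cdot\boldsymbol\sigma$. An elementary factor removes the scalar terms and leaves

$$
i\,dY=(\boldsymbol\Omega\cdot\boldsymbol\sigma)Y,\qquad \boldsymbol\Omega=\Big(\mathbf d+\sum_k\frac{\mathbf b_k}{\omega-a_k}\Big)d\omega.\tag{4}
$$

The condition $v_{ij}=\gamma_i\gamma_j$ of Ref. [13] makes the field $\mathbf d$ and all the spins $\mathbf b_k$ parallel.

### 2.2 The solvable cases

Start from the algebraic functions of $\omega$. Adjoin the solutions, with their derivatives, of finitely many ${}_2F_1$, ${}_1F_1$ or ${}_0F_1$ equations with arbitrary parameters and algebraic arguments. We call the model *solvable* if $Y$ can then be reached by integrals, exponentials of integrals and algebraic operations. This class includes Legendre, Bessel, Airy and parabolic cylinder functions.

To describe the answer we introduce three one-forms, which we call *seeds*. A seed has marked points $y_j$ in cyclic order on the circle $\mathbb R\cup\{\infty\}$, with the label $j\in\mathbb Z$ continued periodically. It has at most simple poles there, and no other poles. The residues are $\beta_j\mathbf n_j$, with real $\beta_j$ and unit vectors $\mathbf n_j$. Over one period they sum to zero and are not all collinear. Thus

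$$
\boldsymbol\Omega_0=\sum_{y_j\ne\infty}\beta_j\mathbf n_j\frac{dy}{y-y_j}.
$$

The three types are as follows.

* **Triangle (T).** The marked points are $(y_0,y_1,y_2)=(0,1,\infty)$, and all $\beta_j>0$.
* **Trapezoid (Z).** The marked points are $(y_0,\dots,y_3)=(0,1,\infty,-1)$. Here $\mathbf n_2=\mathbf n_0$ and $\beta_3=\beta_1>0$, and $\mathbf n_3$ is $\mathbf n_1$ turned by $\pi$ about $\mathbf n_0$.
* **Polygon (P).** The marked points are $y_j=\tan(\pi j/2p)$ for $0\le j<2p$. The $\mathbf n_j$ lie in a plane at angles $j\phi$, where $\phi=\pi r/p$ with integers $0<r<p$. The lengths alternate, $\beta_{j+2}=\beta_j$.

The coefficients $\beta_0,\beta_2$ in (Z) and $\beta_0,\beta_1$ in (P) may be negative or zero.

Our first main result is that **the ADO model is solvable if and only if one of the following holds:**

**(a)** the vectors $\mathbf d,\mathbf b_1,\dots,\mathbf b_m$ are collinear;

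**(b)** $m=1$;

**(c)** $\mathbf d=0$ and $\boldsymbol\Omega=g^*\boldsymbol\Omega_0$, where $\boldsymbol\Omega_0$ is a seed and $y=g(\omega)$ is a real rational function.

**Quadratures alone suffice only in case (a).** Sufficiency is shown in Section 2.3 and necessity in Appendices A.1–A.3.

Case (a) contains the solution of Ref. [13]. In a common eigenbasis of $D$ and the $A_k$ it splits into two DO models. Case (b) is the three-level DO model with the two bands exchanged. Case (c) is new.

Any nonconstant real rational $g$ defines a model of type (c), provided all preimages of the poles of $\boldsymbol\Omega_0$ are real or infinite. This holds, for example, whenever $g$ maps the upper half-plane into itself. The energies $a_k$ are the finite preimages. If $g(a_k)=y_j$ with multiplicity $\mu_k$, then $\mathbf b_k=\mu_k\beta_j\mathbf n_j$. All seeds are planar, so the couplings can be chosen real, as in Ref. [13].

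The list also settles the problem for any number of sloped levels. Such a model is solvable exactly when it is a direct sum of DO models and solvable ADO models (Appendix A.1).

### 2.3 Solution of the KZ equations

In case (a), $Y=\exp(-i\int\boldsymbol\Omega\cdot\boldsymbol\sigma)$. In case (b), eliminating one component in the eigenbasis of $D$ gives the confluent hypergeometric equation. In case (c), $Y(\omega)=Y_0(g(\omega))$, so it is enough to solve the seeds.

For (T), take the third axis along $-\mathbf n_2$. The off-diagonal coefficients are then proportional to $1/[y(y-1)]$. The first component therefore obeys a Fuchsian equation singular only at $0,1,\infty$.

For (Z), take the third axis along $\mathbf n_0$. The diagonal coefficients are odd in $y$, and the off-diagonal ones are proportional to $1/(y^2-1)$. The equation for the first component is invariant under $y\to-y$, and has three singular points in the variable $y^2$.

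For (P), place the spins in the plane of the first two axes and set $u=p\arctan y$. Summing the partial fractions gives

$$
\Omega_0^x\pm i\Omega_0^y=e^{\pm2iru/p}\,\big[W\mp i(\beta_0+\beta_1)\big]\,du,\qquad W=\beta_0\cot u-\beta_1\tan u .
$$

With $Y_0=e^{-iru\sigma^z/p}\tilde Y$, the equation becomes

$$
(i\partial_u-W\sigma^x)\tilde Y=-\Big[(\beta_0+\beta_1)\sigma^y+\frac rp\sigma^z\Big]\tilde Y .
$$

Apply $i\partial_u+W\sigma^x$ to both sides. The component $f$ with $\sigma^x=1$ obeys the Pöschl–Teller equation

$$
-f''+\Big[\frac{i\beta_0-\beta_0^2}{\sin^2u}+\frac{i\beta_1-\beta_1^2}{\cos^2u}\Big]f=\frac{r^2}{p^2}f .
$$

In all three cases we have reached Riemann's equation in a variable $x$ that is rational in $y$. Its exponents are:

| Seed | $x$ | $\epsilon_0,\ \epsilon_0'$ | $\epsilon_1,\ \epsilon_1'$ | $\epsilon_\infty,\ \epsilon_\infty'$ |
|---|---|---|---|---|
| T | $y$ | $-i\beta_0,\ i\beta_0$ | $-i\beta_1,\ i\beta_1$ | $i\beta_2,\ 1-i\beta_2$ |
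| Z | $y^2$ | $-\frac{i\beta_0}2,\ \frac{1+i\beta_0}2$ | $-i\beta_1,\ i\beta_1$ | $-\frac{i\beta_2}2,\ \frac{1+i\beta_2}2$ |
| P | $\sin^2u$ | $-\frac{i\beta_0}2,\ \frac{1+i\beta_0}2$ | $-\frac{i\beta_1}2,\ \frac{1+i\beta_1}2$ | $\frac r{2p},\ -\frac r{2p}$ |

A basis of solutions consists of

$$
x^{\epsilon_0}(1-x)^{\epsilon_1}\,{}_2F_1(\epsilon_0+\epsilon_1+\epsilon_\infty,\ \epsilon_0+\epsilon_1+\epsilon_\infty';\ 1+\epsilon_0-\epsilon_0';\ x)\tag{5}
$$

and the same function with $\epsilon_0\leftrightarrow\epsilon_0'$. The other component follows by one differentiation.

## 3 Multi-level Landau–Zener problem with non-parallel spins

### 3.1 Transition probabilities and transported spins

From now on $\mathbf d=0$, and a shift of time sets $D=0$.

Near a pole of $\boldsymbol\Omega$ with residue $\mathbf b$, choose a real local coordinate $z$. Equation (4) has a unique solution $\Theta(z)z^{-i\mathbf b\cdot\boldsymbol\sigma}$ with $\Theta$ holomorphic and $\Theta(0)=1$. We continue a unitary solution $U$ along the real axis by requiring

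$$
U=\Theta(z)\,|z|^{-i\mathbf b\cdot\boldsymbol\sigma}\,U_*\tag{6}
$$

with the same constant $U_*$ on both sides of the pole. The *transported spin* $\mathbf b'$ is defined by

$$
\mathbf b'\cdot\boldsymbol\sigma=U_*^\dagger(\mathbf b\cdot\boldsymbol\sigma)U_* .
$$

It does not depend on the choice of $z$. A different choice of $U$ rotates all transported spins together.

Define unit vectors $u_k$ by $\lambda_ku_ku_k^\dagger=\lambda_k/2+\mathbf b_k'\cdot\boldsymbol\sigma$, and set

$$
\tau_k=e^{-\pi\lambda_k},\quad\rho_k=\sqrt{1-\tau_k^2},\quad M_k=e^{-\pi\lambda_ku_ku_k^\dagger},\quad K_k=M_k\cdots M_1,\quad X_k=K_k^\dagger K_k ,
$$

with $K_0=1$. Let $A=\sum_kA_k$.

Appendix A.4 shows that, as $t\to\pm\infty$, the doublet part of $\Psi$ behaves as $e^{-it^2/2}|t|^{-iA}\eta^\pm$. The amplitude of level $k$ behaves as $e^{-ia_kt}|t|^{i\lambda_k}\xi_k^\pm$, up to a fixed phase. The constants are related exactly by

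$$
\eta_k=M_k\eta_{k-1}+\rho_ku_k\xi_k^-,\qquad \xi_k^+=\tau_k\xi_k^--\rho_ku_k^\dagger\eta_{k-1},\tag{7}
$$

$$
\eta^-=W_-\eta_0,\qquad\eta^+=W_+\eta_m,\qquad W_+K_mW_-^{-1}=e^{-\pi A},\tag{8}
$$

where $W_\pm$ are unitary.

Populations in the doublet have limits in the eigenbasis of $A$. Let $\kappa_\alpha$ be the eigenvalues of $A$. By (8), $X_m$ has eigenvalues $e^{-2\pi\kappa_\alpha}$, and we denote its spectral projectors by $\Pi_\alpha$. From the definitions,

$$
X_{k-1}-X_k=\rho_k^2K_{k-1}^\dagger u_ku_k^\dagger K_{k-1},\qquad X_k^{-1}-X_{k-1}^{-1}=\rho_k^2K_k^{-1}u_ku_k^\dagger (K_k^\dagger)^{-1}.
$$

Inserting these into (7) and (8) gives all the probabilities:

$$
\begin{aligned}
P_{k\to k}&=\tau_k^2,\qquad P_{k\to l}=0\quad(l<k),\qquad P_{\alpha\to\alpha'}=\delta_{\alpha\alpha'}e^{-2\pi\kappa_\alpha},\\
P_{k\to l}&=\rho_k^2\rho_l^2\,|u_l^\dagger M_{l-1}\cdots M_{k+1}u_k|^2=\operatorname{tr}\big[(X_{l-1}-X_l)(X_k^{-1}-X_{k-1}^{-1})\big]\quad(l>k),\\
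P_{\alpha\to l}&=\operatorname{tr}\big[\Pi_\alpha(X_{l-1}-X_l)\big],\qquad P_{k\to\alpha}=e^{-2\pi\kappa_\alpha}\operatorname{tr}\big[\Pi_\alpha(X_k^{-1}-X_{k-1}^{-1})\big].
\end{aligned}\tag{9}
$$

The first line agrees with the known general results [8, 9]. If $A$ is scalar, no basis of the doublet is preferred. The last line with $\Pi=1$ then gives the sums over the two doublet states. Resolving them requires $W_-$, which involves values of the functions (5).

### 3.2 The solution of the three families

Continue $U$ for a seed along the universal cover of the circle. At every marked point, including those with $\beta_j=0$, let $\mathbf n_j'$ be the transport of $\mathbf n_j$.

Substituting $y=g(\omega)$ preserves the form (6). Lift $g$ continuously to the universal cover, and let $j(k)\in\mathbb Z$ label the marked point reached at $a_k$. Then

$$
\mathbf b_k'=\mu_k\,\beta_{j(k)}\,\mathbf n'_{j(k)}.\tag{10}
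$$

Appendix A.5 shows that the $\mathbf n_j'$ lie in one plane. Let $\delta_j$ be the signed angle from $\mathbf n_j'$ to $\mathbf n_{j+1}'$, and write $s_j=\sinh\pi\beta_j$ and $c_j=\cosh\pi\beta_j$. With all inverse cosines taken in $[0,\pi]$, the angles are

$$
\text{(T)}\qquad\cos\delta_j=\frac{\cosh2\pi\beta_{j+2}-\cosh2\pi\beta_j\cosh2\pi\beta_{j+1}}{\sinh2\pi\beta_j\,\sinh2\pi\beta_{j+1}},\tag{11}
$$

$$
\text{(Z)}\qquad(\delta_0,\delta_1,\delta_2,\delta_3)=(\chi_0,-\chi_2,-\chi_2,\chi_0),\qquad\cos\chi_j=-\frac{s_{2-j}+s_j\cosh2\pi\beta_1}{c_j\sinh2\pi\beta_1},\tag{12}
$$

$$
\text{(P)}\qquad\cos\delta_j=\frac{\cos\phi-s_0s_1}{c_0c_1}.\tag{13}
$$

They repeat with the period of the seed. Geometrically, they describe a closed hyperbolic polygon with sides $2\pi|\beta_j|$ and the symmetry of the seed. At weak coupling they reduce to the Euclidean angles.

**Equations (9)–(13) are our second main result.** They give the transition probabilities of every model of type (c) in elementary functions. The function $g$ enters only through the integers $j(k)$ and $\mu_k$.

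### 3.3 Explicit models

*Three alternating couplings.* Take two vectors $w_1,w_2$ that are neither parallel nor orthogonal. Fix $w_3$ by $\sum_iw_iw_i^\dagger\propto1$, so that

$$
\lambda_3^2=(\lambda_1-\lambda_2)^2+4|w_1^\dagger w_2|^2 .
$$

Choose any $2L$ energies $a_1<a_2<a_4<a_5<\dots<a_{3L-2}<a_{3L-1}$, and put

$$
Q_1=\prod_{i=1}^L(\omega-a_{3i-2}),\qquad Q_2=\prod_{i=1}^L(\omega-a_{3i-1}).
$$

The polynomial $Q_1-Q_2$ has degree $L-1$ and changes sign on each interval $(a_{3i-1},a_{3i+1})$. Call its zeros $a_{3i}$. Let the couplings $v_k$ repeat the pattern $w_1,w_2,w_3$. This model has $3L+1$ levels. It is of type (T), with $g=Q_1/(Q_1-Q_2)$ and $j(k)=k-1$.

With indices read modulo 3, define

$$
\nu_k=e^{-\pi(\lambda_{k+1}+\lambda_{k+2}-\lambda_k)},\qquad q=\nu_1\nu_2\nu_3 .
$$

The closure relation (A.4) gives $X_{k+3}=qX_k$. It also gives $\operatorname{tr}(X_{k+s}X_k^{-1})=2,\ 1+\tau_{k+1}^2,\ q+\nu_k$ for $s=0,1,2$. Equation (9) becomes

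$$
\begin{aligned}
P_{k\to k+1}&=\nu_{k+2}(1-\nu_k)(1-\nu_{k+1}),&P_{k\to k+2}&=(1-\nu_k)(1-\nu_{k+2}),\\
P_{k\to k+3}&=\nu_k(1-\nu_{k+1}\nu_{k+2})^2,&P_{k\to l+3}&=q\,P_{k\to l}\quad(l>k).
\end{aligned}\tag{14}
$$

As a check, $P_{k\to k}=\nu_{k+1}\nu_{k+2}$ and the terms (14) sum to one on an infinite ladder.

The case $L=1$ is the general four-level model with a degenerate doublet, and there (14) amounts to the classical connection problem for Gauss's equation. It already shows that the transport matters. Using the bare spins in (9) would give

$$
P_{1\to2}=\rho_1^2\rho_2^2\,\frac{|w_1^\dagger w_2|^2}{\lambda_1\lambda_2},
$$

which stays finite at strong coupling. The exact probability vanishes exponentially in that limit, whatever the level spacing.

*A symmetric five-level model.* The energies $(-a,0,a)$ with real couplings $v_{1,3}=(\gamma_1,\mp\gamma_2)^T$ and $v_2=(\gamma_0,0)^T$ give a model of type (Z), with $g=\omega/a$, for all nonzero $\gamma_i$.

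*Spins pointing in many directions.* For $p\ge3$ and $\phi=\pi r/p\ne\pi/2$, take

$$
a_k=-\cot\frac{\pi k}p,\qquad v_k=\sqrt\lambda\,(\cos k\phi,\ \sin k\phi)^T,\qquad k=1,\dots,p-1.
$$

This is type (P), with $\beta_0=\lambda/2$, $\beta_1=0$ and $g=-1/\omega$. For $r=1$ all the spins have different directions, and $m=p-1$ can be any integer $m\ge2$.

Let $\tau=e^{-\pi\lambda}$. By (13), $u_k=(\cos k\delta,\sin k\delta)^T$ with $\cos\delta=2\sqrt\tau\cos\phi/(1+\tau)$. Let $O$ be the product of $\operatorname{diag}(\tau,1)$ and the rotation by $-\delta$. Then

$$
u_{k+j}^\dagger M_{k+j-1}\cdots M_{k+1}u_k=(O^j)_{11}/\tau .
$$

The eigenvalues of $O$ are $\sqrt\tau\,e^{\pm i\phi}$, and so

$$
P_{k\to k+j}=(1-\tau)^2\,\tau^{j-2}\left[\frac{\sin(j-1)\phi-\tau\sin(j+1)\phi}{\sin\phi}\right]^2,\qquad j\ge1.\tag{15}
$$

## 4 Conclusions

Collinear spins are necessary and sufficient for the ADO model to be solvable by quadratures. Admitting hypergeometric functions adds the case $m=1$ and the three families of Section 2.2, and nothing else. The new families have non-parallel spins, arbitrarily many levels and elementary transition probabilities. If the two sloped levels are split and $m\ge2$, no solution of this kind exists unless the spins and the field are collinear.

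The classification concerns the frequency-space wave function and second-order hypergeometric equations. It does not exclude solutions in higher special functions, or simple values of particular probabilities in other models.

## A Appendix

We use the standard results of differential Galois theory and the formal classification of singular points as given in Ref. [21].

### A.1 The Galois group and reduction to one hypergeometric equation

Let $\mathcal G$ be the differential Galois group of (3) over $\mathbb C(\omega)$.

*The group is connected.* The quotient $\mathcal G/\mathcal G^0$ is the group of a finite covering branched only over the $a_k$ and $\infty$. It is therefore generated by the monodromies around the $a_k$. Each of these is conjugate to $e^{2\pi A_k}$. It generates a Zariski-dense subgroup of a one-dimensional torus, and so lies in $\mathcal G^0$.

*The group is reducible only in case (a).* If it is reducible, there is a solution $F=\varphi w$, where $\varphi'/\varphi$ is rational and $w$ is a polynomial vector without zeros. By (3), $i\varphi'/\varphi$ has at most simple poles. They lie at the $a_k$, and the residues are eigenvalues of the $A_k$. Its value at infinity is an eigenvalue of $D$. Hence $i\varphi'/\varphi$ is real on the real axis, and $|\varphi|$ is constant for $\omega>a_m$. Hermiticity makes $|F|$ constant there too. The polynomial $w$ thus has constant norm and must be constant. It is then a common eigenvector of $D$ and all $A_k$.

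From now on we assume that (a) fails. Then $\mathcal G$ is connected and irreducible, so it contains $SL_2$. This rules out a solution by quadratures.

Suppose the model is solvable, and work over the field $\bar K$ of algebraic functions. Let $E_0$ be generated by the entries of $\operatorname{Ad}Y$. Its Galois group is $PSL_2$. Let $E$ be generated by the hypergeometric functions used in the solution.

The group of $E_0E$ over $E$ is normal in $PSL_2$ and has solvable identity component. It is therefore trivial, and $E_0\subset E$. Thus $\operatorname{Gal}(E/\bar K)$ maps onto $PSL_2$.

Let $\mathcal N_i$ be the kernel of its action on the solutions of the $i$th hypergeometric equation. The image of $\mathcal N_i$ in $PSL_2$ is either trivial or everything. If every image were everything, the same would hold for the iterated commutator $[\mathcal N_1,[\mathcal N_2,\dots]]$. That is impossible, because the commutator lies in $\bigcap_i\mathcal N_i=1$.

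The surjection therefore factors through the group of a single hypergeometric equation. That group contains $SL_2$, and the map is projectivization up to conjugacy. For a suitable fundamental matrix $Z(x)$ of this equation, $\operatorname{Ad}Y\,(\operatorname{Ad}Z)^{-1}$ is Galois invariant. Consequently

$$
\operatorname{Ad}Y=T\,\operatorname{Ad}Z(x),\qquad T\in SO_3(\bar K).\tag{A.1}
$$

*More sloped levels.* Decompose the sloped band into blocks irreducible under $D$ and the $A_k$. Each $v_k$ lies in one block. The connectedness argument is unchanged, and the irreducibility argument applies to every exterior power. Each block therefore has a connected irreducible Galois group.

If the block is solvable, the commutator argument shows that all simple quotients of this group are $PSL_2$. The block is then a tensor product of $\mathfrak{sl}_2$ modules, so every element of the Lie algebra has a spectrum symmetric about its mean. The monodromy torus has a generator with spectrum $(1,0,\dots,0)$. The block therefore has size at most two.

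### A.2 A hidden finite symmetry

The matrix $\operatorname{Ad}Y$ solves the Bloch equation, whose connection matrix is $\mathcal A=2\,\boldsymbol\Omega\times$.

Call a connection *balanced* at a point if an invertible formal power series brings it to diagonal form with purely imaginary residues. A connection is balanced at its regular points. The connection $\mathcal A$ is balanced everywhere:

* At a simple pole with residue $\mathbf b$, the exponents are $0,\pm2i|\mathbf b|$.
* At the double pole, present when $\mathbf d\ne0$, the leading matrix is anti-Hermitian with distinct eigenvalues. The formal residues are diagonal entries of an anti-Hermitian matrix in its eigenbasis.

The property survives pull-back.

*A meromorphic gauge transformation between two connections that are balanced at a point is holomorphic and invertible there.* Indeed, in the diagonal frames every nonzero entry $\theta$ of the transformation has $d\theta/\theta$ with purely imaginary residue. That residue is the order of $\theta$, so it vanishes. The same argument applies to the inverse.

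Let $\Sigma$ be the singular set of the hypergeometric equation in (A.1). It is $\{0,1,\infty\}$, or $\{0,\infty\}$ in the confluent case. Choose a compact Riemann surface $C$ on which $\omega$, $x$ and $T$ are meromorphic, and which is Galois over the $x$-sphere with group $\Gamma$.

For $\gamma\in\Gamma$, the matrix $R_\gamma=(\gamma^*T)T^{-1}$ transforms $\mathcal A$ into $\gamma^*\mathcal A$. Both connections are balanced everywhere on $C$, so $R_\gamma$ has no poles and is constant. Hence

$$
\gamma^*\boldsymbol\Omega=R_\gamma\boldsymbol\Omega,\tag{A.2}
$$

and the $R_\gamma$ form a finite subgroup of $SO_3(\mathbb C)$.

At a point of $C$ that does not lie over $\Sigma$, the matrix $T$ is holomorphic and invertible. So $\boldsymbol\Omega$ has no pole there. Evaluating $R_\gamma$ at that point shows that $R_\gamma=1$ for every $\gamma$ that fixes it.

The components of $\boldsymbol\Omega$ span a space of one-forms of dimension at least two. Let $K_0\subset\mathbb C(\omega)$ be generated by all the functions $\zeta/\zeta'$ and $d(\zeta/\zeta')/\zeta''$, where $\zeta,\zeta',\zeta''$ are nonzero forms in this space. If $\theta$ is a nonconstant ratio $\zeta/\zeta'$, every form in the space lies in $K_0\,d\theta$.

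The field $K_0$ is stable under complex conjugation. By Lüroth's theorem, $K_0=\mathbb C(y)$ with $y=g(\omega)$ a real rational function. Therefore $\boldsymbol\Omega=g^*\boldsymbol\Omega_0$ for a real rational form $\boldsymbol\Omega_0$.

By (A.2), $\Gamma$ preserves $K_0$. It acts through a finite group $G$ of Möbius transformations of $y$. If $R_\gamma=1$, then $\gamma$ fixes every generator of $K_0$. Conversely, if $\gamma$ fixes $K_0$, then $R_\gamma$ fixes two independent vectors. Having finite order and determinant one, it is the identity. Thus $G$ acts faithfully through the matrices $R_\gamma$.

Functions of $y$ that are invariant under $G$ are functions of $x$. This defines a rational map $h:\mathbb P^1_x\to\mathbb P^1_y/G$, of degree $\ell$ say. Let $B$ be the set of $G$-orbits that consist of poles of $\boldsymbol\Omega_0$ or have a nontrivial stabilizer. Two facts follow.

(i) Every $h$-preimage of an orbit of poles lies in $\Sigma$, because poles pull back to poles.

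(ii) Every $h$-preimage of a point of $B$ that lies outside $\Sigma$ is ramified. Over such a point, $y$ is invariant under the stabilizer in $\Gamma$, so it is locally a meromorphic function of $x$. Hence $h$ factors locally through the quotient by $G$, which is ramified there.

A point of $B$ with $s$ preimages in $\Sigma$ therefore has at most $(\ell+s)/2$ preimages in all. The Riemann–Hurwitz formula gives

$$
(|B|-2)\ell+2\le|h^{-1}(B)|\le\tfrac12\big(|B|\ell+3\big),\qquad\text{so}\qquad|B|\le3.\tag{A.3}
$$

### A.3 Completeness of the list

*Suppose $\mathbf d\ne0$.* The Bloch equation is irregular at infinity, so the hypergeometric equation is confluent and $|\Sigma|=2$.

Under pull-back, a pole of order $n$ at a point of ramification index $e$ acquires order $e(n-1)+1$. The form $\boldsymbol\Omega$ has a single multiple pole, of order two. Hence $g$ has degree one, and we may take $y=\omega$.

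The group $G$ fixes $\infty$, so the orbits of $\infty$ and $a_1$ are distinct. By (i), each has exactly one $h$-preimage, and these two points exhaust $\Sigma$. Being totally ramified at two points, $h$ is unramified elsewhere. By (i) and (ii), $|B|=2$.

If $G$ is trivial, this means $m=1$. Otherwise $G$ consists of rotations about a finite point. That point belongs to $B$, so it is the only finite pole. Again $m=1$, which is case (b).

*Suppose $\mathbf d=0$.* The poles of $\boldsymbol\Omega_0$ are simple and lie on the real circle. Their residues are real, non-collinear and sum to zero, so there are at least three poles.

Since $G$ permutes the poles, it preserves the circle. After a real Möbius change of $y$, it acts on $\vartheta=2\arctan y$ by rotations and reflections. Each $R_\gamma$ permutes real vectors spanning at least a plane, and is therefore a real rotation. There are four possibilities.

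1. *$G$ is trivial.* By (A.3) there are exactly three poles. This is (T).

2. *$G$ is generated by one reflection, $y\to-y$.* Then $B$ consists of $0$, $\infty$ and one pair of poles, which we scale to $\pm1$. The reflection acts on residues as a half-turn. The residues at $0$ and $\infty$ lie on its axis, and those at $\pm1$ are exchanged. This is (Z).

3. *$G$ consists of $p\ge2$ rotations.* The two non-real fixed points belong to $B$, so the poles form one orbit. The residues are obtained from one of them by repeated rotation through $2\pi r/p$. Their sum vanishes, so they are perpendicular to the axis. This is (P) with $\beta_1=0$.

4. *$G$ is dihedral of order $2p$, with $p\ge2$.* Its three exceptional orbits exhaust $B$. The poles are therefore among the fixed points $\vartheta_j=\pi j/p$ of the reflections. These reflections act as half-turns about coplanar axes $\mathbf n_j$ at angles $j\pi r/p$. The residue at $\vartheta_j$ lies along $\mathbf n_j$, and the reflection at $\vartheta_j$ gives $\beta_{j+1}=\beta_{j-1}$. This is (P).

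This proves that the list in Section 2.2 is complete.

### A.4 Asymptotics of the Fourier integral

Multiply $U$ by $\prod_k|\omega-a_k|^{-i\lambda_k/2}$, so that it solves (3). Near $z=\omega-a_k=0$ it has the form $\Theta_k|z|^{-iA_k}U_k$, where $\Theta_k(0)=1$ and $U_k$ is unitary. Choose the phase of $u_k$ so that $U_ku_k=v_k/|v_k|$. For $w\perp u_k$, consider

$$
F=\Theta_kU_k\Big[w+u_k\big(\alpha_+(z+i0)^{-i\lambda_k}+\alpha_-(z-i0)^{-i\lambda_k}\big)\Big].
$$

Define the $f_l$ from (2), using the same $\pm i0$ prescriptions. The part of $f_k$ that comes from $w$ is holomorphic. The other parts are boundary values of analytic solutions. We thus obtain a distributional solution of (2).

This solution equals $U\eta_{k-1}$ to the left of $a_k$ and $U\eta_k$ to the right, where

$$
\eta_{k-1}=w+u_k(\alpha_+/\tau_k+\tau_k\alpha_-),\qquad\eta_k=w+u_k(\alpha_++\alpha_-).
$$

Setting $\xi_k^-=\rho_k\alpha_-$ and $\xi_k^+=-\rho_k\alpha_+/\tau_k$ turns these relations into (7). Every choice of $\eta_0,\xi_1^-,\dots,\xi_m^-$ gives a global tempered solution, whose Fourier transform solves the Schrödinger equation.

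Split the Fourier integral with a smooth partition of unity. Near $a_k$, only the singularity of $f_k$ contributes as $|t|\to\infty$. The other terms are $O(1/|t|)$. We use the transform [22]

$$
\int e^{-izt}(z\pm i0)^{-s}dz=\frac{2\pi e^{\mp i\pi s/2}}{\Gamma(s)}\,|t|^{s-1}\,\mathbf 1_{\pm t>0}
$$

at $s=1+i\lambda_k$, together with $\sqrt{2\pi\lambda_k}/|\Gamma(1+i\lambda_k)|=\rho_k/\sqrt{\tau_k}$. The amplitude of level $k$ is then

$$
e^{i\pi/4+ia_k^2/2-i\arg\Gamma(1+i\lambda_k)}\;e^{-ia_kt}\,|t|^{i\lambda_k}\,\xi_k^\pm+o(1).
$$

For large $\pm\omega$ we have $U=\Theta_\infty|\omega|^{-iA}W_\pm$, where $\Theta_\infty$ is holomorphic at infinity and equals one there. The $n$th derivative of $F$ is $O(|\omega|^{-n})$, and $f_k=O(1/|\omega|)$. Stationary phase at $\omega=t$ gives $e^{-it^2/2}F(t)+o(1)$ in the doublet and $o(1)$ elsewhere.

Finally, if all $\xi_k^-$ vanish, $F$ is analytic in the upper half-plane. Near infinity it equals $\Theta_\infty\,\omega^{-iA}\eta^+$. Comparing the two ends of the real axis gives $\eta^-=e^{\pi A}\eta^+$, which completes (8).

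### A.5 The angles between transported spins

Let $Y_0$ solve the seed equation in the upper half-plane. Write $N_j=\mathbf n_j\cdot\boldsymbol\sigma$ and $N_j'=\mathbf n'_j\cdot\boldsymbol\sigma$. On the arc from $y_j$ to $y_{j+1}$ we have $Y_0=U\hat K_j$, and (6) gives

$$
\hat K_j=\hat M_j\hat K_{j-1},\qquad\hat M_j=e^{-\pi\beta_jN_j'}.
$$

The map $X\to\hat M_jX\hat M_j$ leaves unchanged the Pauli components of $X$ transverse to $\mathbf n_j'$.

*Triangle.* The matrix $Y_0^\dagger Y_0=\hat K_j^\dagger\hat K_j$ has period three in $j$. Hence $\hat M_{j+2}\hat M_{j+1}\hat M_j$ is unitary, which means

$$
\hat M_{j+2}^{-2}=\hat M_{j+1}\hat M_j^2\hat M_{j+1}.\tag{A.4}
$$

The trace of this relation is (11). Its transverse part shows that $\mathbf n_j'$ and $\mathbf n_{j+2}'$ are coplanar with $\mathbf n'_{j+1}$ and lie on opposite sides of it. All the turns therefore have the same sense.

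*Mirror points.* At the even marked points of (Z), and at all marked points of (P), the seed has a reflection symmetry. In a real Möbius coordinate $z$ that preserves the upper half-plane, it is $z\to-z$ combined with the half-turn about $\mathbf n_j$.

Uniqueness of $\Theta$ gives $U(-z)=N_jU(z)N_j'$, and this identity extends along the universal cover. Consequently $\mathbf n'_{j+i}$ is $\mathbf n'_{j-i}$ turned by $\pi$ about $\mathbf n_j'$.

On the imaginary $z$-axis, the same symmetry gives $(\boldsymbol\Omega_0\cdot\boldsymbol\sigma)^\dagger N_j=N_j(\boldsymbol\Omega_0\cdot\boldsymbol\sigma)$. So $J_j=Y_0^\dagger N_jY_0$ is constant along that axis. Its limit as $z\to0$ is

$$
J_j=\hat K_j^\dagger(s_j+c_jN_j')\hat K_j=\hat K_{j-1}^\dagger(-s_j+c_jN_j')\hat K_{j-1}.\tag{A.5}
$$

*Trapezoid.* The imaginary axis joins $y_0$ to $y_2$, so $J_0=J_2$. By (A.5),

$$
\hat M_1^{-1}(s_0+c_0N_0')\hat M_1^{-1}=-s_2+c_2N_2'.
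$$

Taking the trace gives $\cos\chi_0$. Moving the two factors $\hat M_1^{-1}$ to the other side and taking the trace gives $\cos\chi_2$. The transverse part shows that $\mathbf n_0'$ and $\mathbf n_2'$ are coplanar with $\mathbf n_1'$ and lie on the same side of it. The half-turn rule then produces the sequence (12).

*Polygon.* The half-turn rule makes the $\mathbf n_j'$ coplanar and equally spaced. All the imaginary axes meet at $y=i$, where

$$
\tfrac12\operatorname{tr}(J_j^{-1}J_{j+1})=\mathbf n_j\cdot\mathbf n_{j+1}=\cos\phi .
$$

By (A.5), the same trace equals $s_js_{j+1}+c_jc_{j+1}\cos\delta_j$. This is (13).
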